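\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}

\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\begin{document}

\title{Graphs cannot be decoded from linear orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Friedman--Stanley embedding of graphs in linear orderings, it is known that no fixed $L_{\omega_1\omega}$-formulas interpret every graph in its image. Knight, Soskova, and Vatev conjectured that the same holds for every Turing computable embedding. We prove this conjecture in a stronger form. Let $\Phi$ be any Borel embedding of graphs in linear orderings. For any countable family of Borel maps, there is a graph $G$ and a copy of $\Phi(G)$ that no map in the family takes to a copy of $G$. Thus $\Phi$ has no Borel inverse, whether or not the inverse is required to come from an interpretation. Moreover, no fixed countable number of jumps suffices to recover $G$ from the copies of $\Phi(G)$, even non-uniformly.
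\end{abstract}

\maketitle

\section{Introduction}

Friedman and Stanley \cite{FS} showed that there is a Borel embedding of graphs in linear orderings. The ordering determines the graph up to isomorphism, and one would like a procedure that recovers the graph. Knight, Soskova, and Vatev \cite{KSV} proved that for this embedding no such procedure is given by an interpretation in $L_{\omega_1\omega}$. They conjectured that this is true for all Turing computable embeddings of graphs in linear orderings.

Harrison-Trainor and Montalb\'an \cite{HTM} obtained the theorem of \cite{KSV} independently, by studying the tree of tuples from which the Friedman--Stanley ordering is built. They also showed that for each computable ordinal $\alpha$, some structure with a computable tree of tuples has no $\Delta^0_\alpha$ copy. (The proof was corrected in an erratum; see \cite{GHK}.) In the other direction, Gonzalez, Harrison-Trainor, and Knight \cite{GHK} showed that structures of Scott rank at most $\alpha$ can be recovered from their trees of tuples by a $\boldsymbol{\Delta}^0_\alpha$ operator. These results concern one particular construction. For arbitrary Borel embeddings of graphs in linear orderings, Gao \cite{Gao} showed that the closure of the range under isomorphism is never Borel, and Gonzalez and Harrison-Trainor \cite{GH} gave another proof. This does not rule out decoding, since an interpretation only has to work on the range.

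We show that no Borel embedding $\Phi$ of graphs in linear orderings can be decoded by a Borel map, or even by countably many Borel maps. The conjecture of \cite{KSV} follows.

Here is the idea. We take a random graph $G$ whose vertices carry generic sets of labels, hidden at a level far above the complexity of $\Phi$ and of the decoders. Each point of $\Phi(G)$ turns out to depend on a finite set of vertices, its \emph{support}. The orbit of a tuple in a linear ordering is determined by its consecutive pairs, so vertices occurring in separate parts of a tuple can be changed independently. A decoder that commits itself to two vertices must know whether they are adjacent, and it can know this only if some single point it has seen depends on both. We enumerate $\Phi(G)$ so that each decoder either makes a mistake or misses a vertex.

Supports play the role of the tuples ``mentioned'' by points of the Friedman--Stanley ordering in \cite{KSV}. The use of generic subsets of a set of Cohen reals, with an analysis by finite supports, comes from symmetric models of set theory; see Monro \cite{Mo}, and Shani \cite{Sh} for applications to Borel reducibility. The category arguments follow Vaught \cite{V} and Hjorth \cite{Hj}, and the labels are hidden by pairs of well orderings as in Ash and Knight \cite{AK}.

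The rest of the introduction gives background. In Section 2, we state the main theorem and derive its consequences. In Section 3, we choose $G$ and analyze $\Phi(G)$. In Section 4, we construct the enumeration.

\subsection{Conventions}

Languages are countable and relational, and structures are countably infinite. A \emph{copy} of a structure is an isomorphic structure with universe $\omega$. The structures with universe $\omega$ for a language $\mathcal{L}$ form a Polish space $Mod(\mathcal{L})$. Graphs may be taken to be directed or undirected.

\subsection{Borel embeddings}

A map $\Phi$ between classes of structures is \emph{invariant} if $\mathcal{A}\cong\mathcal{B}$ implies $\Phi(\mathcal{A})\cong\Phi(\mathcal{B})$. A \emph{Borel embedding} is an invariant Borel map for which the converse also holds. Every Turing computable embedding is Borel. The usual coding of structures in graphs (see \cite[Section 1]{KSV}) gives the following.

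\begin{fact}\label{coding}
For each language $\mathcal{L}$, there is an invariant Borel map $\Gamma$ from $Mod(\mathcal{L})$ to graphs, and a Borel map $\Delta$ from graphs to $Mod(\mathcal{L})$, such that $\Delta(H)\cong\mathcal{A}$ whenever $H\cong\Gamma(\mathcal{A})$.
\end{fact}

\subsection{The relations $\sim^\gamma$}

We use the symmetric back-and-forth relations. Two tuples are $\sim^0$-equivalent if they satisfy the same atomic formulas. For $\gamma>0$, they are $\sim^\gamma$-equivalent if, for each $\xi<\gamma$, every extension of either tuple is $\sim^\xi$-equivalent to some extension of the other. The following facts are standard; see \cite[Chapter 15]{AK} and \cite[Section 3]{KSV}.

\begin{fact}\label{bf}
Let $\beta$ be a countable limit ordinal.
\begin{enumerate}
\item Tuples that are $\sim^\beta$-equivalent satisfy the same $\Pi_\beta$ formulas. In a structure for a finite language, each $\sim^\beta$-class is defined by a $\Pi_\beta$ formula.
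\item Two tuples in linear orderings, ordered in the same way, are $\sim^\beta$-equivalent iff the corresponding intervals that they determine are $\sim^\beta$-equivalent.
\item We have $\omega^\beta\sim^\beta\omega^\beta\cdot 2$. There is a $\Sigma_{\beta+1}$ sentence $\chi$ true in $\omega^\beta\cdot 2$ and false in $\omega^\beta$.
\end{enumerate}
\end{fact}

The sentence $\chi$ says that for some element, the set of predecessors has none of the order types below $\omega^\beta$.

\subsection{Forcing and category}

An \emph{enumeration} of $\mathcal{A}$ is a bijection $f:\omega\to\mathcal{A}$. We write $\mathcal{A}^f$ for the copy obtained by pulling back along $f$. For a tuple $\bar a$ of distinct elements, $[\bar a]$ is the set of enumerations that begin with $\bar a$. These sets form a base for a Polish topology. We write $\bar a\Vdash Z$, and say that $\bar a$ \emph{forces} $Z$, if $\mathcal{A}^f\in Z$ for comeager many $f\in[\bar a]$.

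\begin{fact}[Vaught \cite{V}]\label{vaught}
If $Z$ is a $\bP^0_\gamma$ set of structures, then for tuples $\bar a$ of each fixed length, there is a $\Pi_\gamma$ formula that expresses $\bar a\Vdash Z$ in all structures.
\end{fact}

We also use the facts that analytic sets have the Baire property, and that the quantifier ``for comeager many $f$ in a given open set'' preserves the class of analytic sets \cite[Section 29]{Ke}.

\section{Decoding graphs from linear orderings}

\begin{thm}[Main Theorem]\label{main}
Let $\Phi$ be an invariant Borel map from graphs to linear orderings, and let $\Psi_n$, for $n\in\omega$, be Borel maps from linear orderings to graphs. Then there is a graph $G$ and a copy $K$ of $\Phi(G)$ such that $\Psi_n(K)\not\cong G$ for all $n$.
\end{thm}

The maps $\Psi_n$ are not assumed to be invariant. Before turning to the proof, we record the consequences.

\begin{cor}\label{cor}
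Let $\Phi$ be a Borel embedding of graphs in linear orderings, and let $X\subseteq\omega$.
\begin{enumerate}
\item There is no Borel map that, for all $G$, takes copies of $\Phi(G)$ to copies of $G$.
\item There is a graph $G$ and a copy $K$ of $\Phi(G)$ such that for all $\alpha<\omega_1^X$, no copy of $G$ is $\Delta^0_\alpha$ relative to $K\oplus X$.
\item There is a graph $G$ that is not interpreted in $\Phi(G)$ by $X$-computable infinitary formulas, even with parameters.
\item No fixed $L_{\omega_1\omega}$-formulas interpret $G$ in $\Phi(G)$ for all $G$.
\end{enumerate}
\end{cor}

As in \cite{KSV}, the domain of an interpretation may contain tuples of all lengths. Part (4), for Turing computable $\Phi$, is the conjecture from that paper.

\begin{proof}
Part (1) is immediate. For (2), take one Borel map for each $\alpha<\omega_1^X$ and each index $e$. It sends $K$ to the graph with index $e$ relative to the $\alpha$th jump of $K\oplus X$, if there is such a graph, and to a fixed graph otherwise.

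For (3), take one Borel map for each $X$-computable system of formulas and each tuple of parameters from $\omega$. If these interpret an infinite graph in $K$, the map lists the first representative of each equivalence class and outputs the resulting copy. Otherwise, it outputs a fixed graph. If $G$ is interpreted in $\Phi(G)$, then for each copy $K$ of $\Phi(G)$, one of these countably many maps takes $K$ to a copy of $G$.

Part (4) follows from (3), since any countable system of formulas is $X$-computable for some $X$.
\end{proof}

\section{A generic structure and its ordering}

Let $\mathcal{L}_0$ have unary symbols $A$, $C$, and $U_k$ for $k\in\omega$, binary symbols $R$ and $<$, and a ternary symbol $M$. It is enough to prove Theorem~\ref{main} with $\mathcal{L}_0$-structures in place of graphs. Indeed, we may then apply that version to $\Phi\circ\Gamma$ and the maps $\Delta\circ\Psi_n$, with $\Gamma,\Delta$ as in Fact~\ref{coding}, and take the graph $\Gamma(G)$.

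So from now on, $\Phi$ is defined on $Mod(\mathcal{L}_0)$ and each $\Psi_n$ takes values there. In our structure $G$, the predicate $C$ will be infinite and co-infinite. After a Borel renumbering, we may therefore suppose that in every $\Psi_n(K)$, the predicate $C$ holds of exactly the even numbers.

Choose a countable $\alpha\geq1$ such that $\Phi$ and all $\Psi_n$ are $\bS^0_\alpha$-measurable, and let $\beta=\alpha\cdot\omega$. Since $\alpha+\beta=\beta$, \emph{preimages under these maps preserve the classes $\bP^0_\beta$, $\bS^0_{\beta+1}$, and $\bP^0_{\beta+1}$}.

\subsection{The structure $G$}

Fix disjoint countably infinite sets $A$, of \emph{labels}, and $C$, of \emph{vertices}. A \emph{datum} $x$ consists of
\begin{enumerate}
\item a set $\rho(a)\subseteq\omega$ for each label $a$,
\item a set $\ell(c)\subseteq A$ for each vertex $c$,
\item a symmetric irreflexive relation $R$ on $C$.
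\end{enumerate}
A datum is given by countably many independent bits, so the data form a Cantor space. For $V\subseteq C$, we put $\ell(V)=\bigcup_{c\in V}\ell(c)$.

The structure $G_x$ has universe $A\cup C\cup(A\times C\times\omega)$, which we identify with $\omega$ by a fixed bijection. The symbols $A,C,R$ have their evident meanings, and $U_k$ holds of the labels $a$ with $k\in\rho(a)$. The relation $M(a,c,\cdot)$ picks out the set $\{a\}\times\{c\}\times\omega$, which we call the \emph{box} at $(a,c)$. The relation $<$ orders this box as a fixed copy of $\omega^\beta\cdot2$ if $a\in\ell(c)$, and as a fixed copy of $\omega^\beta$ otherwise. Let $L_x=\Phi(G_x)$.

For an ordering $K$, let $Y^n_j(K)$ be the set of $a\in A$ such that $\Psi_n(K)$ has a label $a'$ for which $\{k:U_k(a')\}=\rho(a)$ and the box at $(a',2j)$ satisfies $\chi$. For fixed $x$ and $a$, the condition $a\in Y^n_j(K)$ is $\bS^0_{\beta+1}$ in $K$. It is Borel jointly in $x$ and $K$.

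For a tuple $\bar w$ of distinct elements of $G_x$ and $\bar m\in\omega^{<\omega}$, let
\[
O(\bar w,\bar m)=\{\bar e: (\Phi(G_x^g),\bar m)\cong(L_x,\bar e)\text{ for comeager many }g\in[\bar w]\}.
\]
This set is either empty or an orbit of $\mathrm{Aut}(L_x)$. Every orbit has this form. To see this, fix $\bar e$. By invariance of $\Phi$, for each $g$ there is some $\bar m$ with $(\Phi(G_x^g),\bar m)\cong(L_x,\bar e)$. Some single $\bar m$ works for a non-meager set of $g$, and this set is comeager in some $[\bar w]$.

We collect this information in an auxiliary structure $\mathcal{N}_x$ with two sorts. The first is the universe of $G_x$, with $A$, $C$, $R$, the relation $a\in\ell(c)$, and the graphs of the maps $(a,c)\mapsto(a,c,k)$. The second is the ordering $L_x$. We add relations, one for each choice of indices and lengths, for
\[
\bar e\in O(\bar w,\bar m)\qquad\text{and}\qquad\sigma\Vdash a\notin Y^n_j .
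\]
In the second of these, $\sigma$ is a tuple in $L_x$ and forcing refers to enumerations of $L_x$. The language of $\mathcal{N}_x$ is computable, and each atomic fact is analytic in $x$. Every automorphism of $L_x$, together with the identity on the first sort, is an automorphism of $\mathcal{N}_x$.

\begin{defn}
For finite $A_0\subseteq A$, an \emph{$A_0$-map} is a finite partial injection $h$ on $C$ that preserves edges and non-edges and satisfies $\ell(h(c))\cap A_0=\ell(c)\cap A_0$. It is \emph{increasing on} $B\subseteq A$ if $\ell(c)\cap B\subseteq\ell(h(c))$ for all $c$ in its domain.
\end{defn}

\begin{prop}\label{generic}
For comeager many $x$, the following hold.
\begin{enumerate}
\item[(G1)] The map $\rho$ is one-one.
\item[(G2)] For finite sets $B'\subseteq B\subseteq A$ and $F'\subseteq F\subseteq C$, there is a vertex $c\notin F$ such that $\ell(c)\cap B=B'$ and $F'$ is the set of neighbors of $c$ in $F$.
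\item[(G3)] If $V\subseteq C$ is finite and $c\notin V$, then $\ell(c)\setminus\ell(V)$ is infinite.
\item[(G4)] For every $A_0$-map $h$, the map $h\cup\mathrm{id}_{A_0}$ preserves all computable infinitary formulas in $\mathcal{N}_x$.
\end{enumerate}
\end{prop}

\begin{proof}
The first three are dense $G_\delta$ conditions. For (G4), let $\varphi$ be a computable infinitary formula and let $\bar u$ be a tuple of labels and vertices. The set $Z_{\varphi,\bar u}=\{x:\mathcal{N}_x\models\varphi(\bar u)\}$ lies in the $\sigma$-algebra generated by the analytic sets, so it has the Baire property.

Each $\pi\in\mathrm{Sym}(A)\times\mathrm{Sym}(C)$ acts on data and induces an isomorphism $G_x\to G_{\pi x}$. Together with any isomorphism $L_x\to L_{\pi x}$, this gives an isomorphism $\mathcal{N}_x\to\mathcal{N}_{\pi x}$. Hence $\pi Z_{\varphi,\bar u}=Z_{\varphi,\pi\bar u}$.

Suppose $Z_{\varphi,\bar u}$ is comeager among the extensions of a finite partial datum $p$. Let $p_0$ consist of the bits of $p$ that involve only entries of $\bar u$. For any finite $q\supseteq p_0$, there is some $\pi$ fixing $\bar u$ such that $\pi p$ is compatible with $q$. So $Z_{\varphi,\bar u}$ is non-meager among the extensions of each such $q$, and hence comeager among the extensions of $p_0$.

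There are only countably many pairs $\varphi,\bar u$. Thus, for comeager many $x$ and for all such pairs, $x\in Z_{\varphi,\bar u}$ iff $Z_{\varphi,\bar u}$ is comeager among the extensions of some finite part of $x$ involving only $\bar u$. The map $h\cup\mathrm{id}_{A_0}$ extends to a permutation $\pi$, which carries the finite parts of $x$ on $\bar u$ to those on $\pi\bar u$. This gives (G4).
\end{proof}

We fix such an $x$ and drop the subscripts, writing $G$, $L$, and $\mathcal{N}$. We will use (G2) freely to choose vertices and to extend $A_0$-maps. A \emph{new} vertex is one outside the finite set of vertices under discussion.

A tuple $\bar w$ in $G$ is \emph{built from} $A_0$ and $C_0$ if its entries lie in $A_0\cup C_0\cup(A_0\times C_0\times\omega)$. An $A_0$-map $h$ with domain $C_0$ acts on such a tuple by moving the vertex coordinates. The next lemma says that $\Sigma_{\beta+1}$ formulas see only finitely many additional labels, and see them positively.

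\begin{lem}\label{monoG}
Suppose $\bar w$ is built from finite sets $A_0,C_0$ and satisfies a $\Sigma_{\beta+1}$ formula $\theta$ in $G$. There is a finite $B\subseteq A$ such that $G\models\theta(h\bar w)$ for every $A_0$-map $h$ with domain $C_0$ that is increasing on $B$.
\end{lem}

\begin{proof}
Take a disjunct $(\exists\bar y)\psi$ of $\theta$, with $\psi$ a $\Pi_\beta$ formula, and a tuple $\bar y$ such that $G\models\psi(\bar w,\bar y)$. Say $\bar y$ is built from finite sets $B\supseteq A_0$ and $C_1\supseteq C_0$. Given $h$, extend it to $C_1$, keeping it increasing on $B$. Then extend it to an automorphism $\pi$ of the random graph $(C,R)$.

We move $\bar w,\bar y$ as follows. Labels are fixed and vertices move by $\pi$. Entries in the box at $(a,c)$ go to the box at $(a,\pi c)$. Since $a\in B$ and $c\in C_1$, the second box is at least as long as the first, and we use the embedding onto an initial segment. For entries of $\bar w$, the two boxes have the same type. So the result has the form $h\bar w,\bar y'$.

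By Fact~\ref{bf}, for all $a$ and $c$, the boxes at $(a,c)$ and $(a,\pi c)$ are $\sim^\beta$-equivalent, with their distinguished entries if there are any. Matching labels by the identity and vertices by $\pi$, and going back and forth in each pair of boxes separately, we get $\bar w,\bar y\sim^\beta h\bar w,\bar y'$. Hence $G\models\psi(h\bar w,\bar y')$.
\end{proof}

\subsection{Supports}

From here on, \emph{definable} means definable in $\mathcal{N}$ by a computable infinitary formula with finitely many parameters from $A\cup C$. Definable sets of tuples from $L$ are invariant under $\mathrm{Aut}(L)$. Every orbit is definable, since it has the form $O(\bar w,\bar m)$.

\begin{defn}
The \emph{support} $s(X)$ of a definable set $X$ of tuples from $L$ is the set of vertices that occur as parameters in every definition of $X$. For a tuple $\bar e$ in $L$, we let $s(\bar e)$ be the support of its orbit.
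\end{defn}

\begin{lem}\label{support}
If $X$ is definable over $A_0\cup C$, where $A_0\subseteq A$ is finite, then $X$ is definable over $A_0\cup s(X)$. For tuples $\bar e$ of each length, the relation $c\in s(\bar e)$ is definable without parameters.
\end{lem}

\begin{proof}
Let $X$ be defined by $\varphi(\bar z,c)$, with further parameters in $A_0\cup S$, where $S\subseteq C$ is finite and $c\notin S\cup s(X)$. We show how to remove $c$. Take a second definition, over $A_1\cup S'$, where $c\notin S'$. Choose new vertices $c_0,c_1$ that agree with $c$ on the labels in $A_0\cup A_1$ and on edges to $S\cup S'$, with $c_1$ adjacent to $c$ and $c_0$ not. Apply (G4) to the statement that the two definitions are equivalent. This shows that $\varphi(\bar z,c_0)$ and $\varphi(\bar z,c_1)$ both define $X$.

Let $q(y)$ say that $y$ is a vertex outside $S$ that agrees with $c$ on $A_0$ and on edges to $S$. If $c'\neq c$ satisfies $q$, then some $A_0$-map fixes $S\cup\{c\}$ pointwise and takes $c_0$ or $c_1$ to $c'$. By (G4), $\varphi(\bar z,c')$ defines the same set as $\varphi(\bar z,c)$. Thus $X$ is defined over $A_0\cup S$ by $(\exists y)(q(y)\ \&\ \varphi(\bar z,y))$. Repeating this proves the first statement.

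For the second, we claim that $c\in s(\bar e)$ iff $c$ occurs in $\bar w$, as an entry or a coordinate, whenever $\bar e\in O(\bar w,\bar m)$. The implication from left to right is clear. If $c\notin s(\bar e)$, then as above we may replace $c$ in $\bar w$ by a new vertex without changing the orbit.
\end{proof}

An orbit $X$ is \emph{presented over $A_0$} if $X=O(\bar w,\bar m)$ for some $\bar w$ whose labels all come from $A_0$. The orbits of subtuples are then also presented over $A_0$.

Suppose $X$ is definable over $A_0\cup C$, and $h$ is an $A_0$-map whose domain includes $s(X)$. We define $hX$ by applying $h$ to the parameters in a definition of $X$ over $A_0\cup s(X)$. By (G4), this does not depend on the definition chosen, and $h$ preserves definable statements about such sets. In particular, $h$ commutes with projections and takes orbits to orbits, and for an orbit $X$ we have $s(hX)=h(s(X))$. If $X=O(\bar w,\bar m)$ is presented over $A_0$ and $h$ is defined on the vertices of $\bar w$, then $hX=O(h\bar w,\bar m)$. So if $X$ is presented over $A_0$, then so is $hX$.

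\begin{lem}\label{monoOrbit}
Let $X$ be an orbit presented over $A_0$, and let $\theta$ be a $\Sigma_{\beta+1}$ formula in the language of orderings, true on $X$. There is a finite $B\subseteq A$ such that $\theta$ is true on $hX$ for every $A_0$-map $h$ with domain $s(X)$ that is increasing on $B$.
\end{lem}

\begin{proof}
Let $X=O(\bar w,\bar m)$, with $\bar w$ built from $A_0$ and $C_0$. The set $Z=\{H:\Phi(H)\models\neg\theta(\bar m)\}$ is $\bP^0_{\beta+1}$. By Fact~\ref{vaught}, there is a $\Sigma_{\beta+1}$ formula $\theta^*$ saying of a tuple in $G$ that it does not force $Z$. Whenever $O(\bar w',\bar m)$ is non-empty, $\theta$ is true on it iff $G\models\theta^*(\bar w')$. Take $B$ from Lemma~\ref{monoG} for $\bar w$ and $\theta^*$. Given $h$, extend it to an $A_0$-map on $C_0$ that is increasing on $B$. Then $hX=O(h\bar w,\bar m)$ and $G\models\theta^*(h\bar w)$.
\end{proof}

So far we have not used the fact that $L$ is a linear ordering. The next lemma does. Its proof uses the lattice structure of $\mathrm{Aut}(L)$ (see Holland \cite{Ho}): the pointwise maximum and minimum of two automorphisms are automorphisms.

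\begin{lem}\label{pairs}
For $e,e'\in L$, we have $s(e,e')=s(e)\cup s(e')$.
\end{lem}

\begin{proof}
Let $X$ be the orbit of $(e,e')$, presented over $A_0$. Its projections are definable from it, so $s(e)\cup s(e')\subseteq s(X)$. Suppose $c\in s(X)$ is in neither $s(e)$ nor $s(e')$. Choose a new vertex $c'$ that agrees with $c$ on $A_0$ and on edges to $s(X)\setminus\{c\}$. The map $h$ that interchanges $c$ and $c'$ and fixes the rest of $s(X)$ is an $A_0$-map. The orbit $X'=hX$ has the same projections as $X$, and $hX'=X$. Since the supports differ, $X'\neq X$.

Take $e''$ with $(e,e'')\in X'$. Consider the statement
\[
(\exists z,z_1,z_2)\,[\,z_1\leq z_2\ \&\ (z,z_1)\in X\ \&\ (z,z_2)\in X'\,].
\]
Comparing $e'$ and $e''$, we see that this holds either as written or with $X$ and $X'$ interchanged. By (G4), it holds both ways. After applying automorphisms, we get $e_1\leq e''\leq e_2$ with $(e,e_1)$ and $(e,e_2)$ in $X$.

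There are automorphisms $g,g'$ with $g(e_1)=e''$, $g'(e)=e$, and $g'(e_1)=e_2$. The automorphism
\[
z\mapsto\min(\max(g(z),z),g'(z))
\]
fixes $e$ and takes $e_1$ to $e''$. Thus $(e,e'')\in X$, a contradiction.
\end{proof}

\subsection{Substitutions}

A \emph{condition} is a tuple $\sigma$ of at least two distinct points of $L$. List its entries in increasing order as $e_1<\dots<e_t$, and let $X_i$ be the orbit of $(e_i,e_{i+1})$. Isomorphisms of intervals can be pieced together, so the orbit of $\sigma$ consists of the tuples, ordered like $\sigma$, whose $i$th consecutive pair lies in $X_i$ for all $i<t$. By Lemma~\ref{pairs}, the support of $X_i$ is
\[
S_i=s(e_i)\cup s(e_{i+1}).
\]
We call the sets $S_i$ the \emph{bags} of $\sigma$. It follows that $s(\sigma)=\bigcup_i s(e_i)$.

\begin{defn}
A \emph{run of $c$} in $\sigma$ is a pair $(c,I)$, where $I$ is a maximal non-empty interval of indices $i$ such that $c\in s(e_i)$. Two runs \emph{touch} if some set $\{i,i+1\}$ meets both of their intervals.

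Fix $A_0$ over which the orbit of $\sigma$ is presented. Let $u$ assign a vertex $u(r)$ to each run $r$. Each $c\in S_i$ has a unique run $r$ meeting $\{i,i+1\}$, and we put $u_i(c)=u(r)$. We call $u$ a \emph{substitution} if every $u_i$ is an $A_0$-map.
\end{defn}

Different runs of one vertex may receive different values, and there is no constraint on the edge between the values of runs that do not touch.

The maps $u_i$ and $u_{i+1}$ agree on $s(e_{i+1})$. So the second projection of $u_iX_i$ is the first projection of $u_{i+1}X_{i+1}$. We can therefore choose successively $e_1'<\dots<e_t'$ with $(e_i',e_{i+1}')\in u_iX_i$. We write $\sigma^u$ for any such tuple, arranged in the same way as $\sigma$. Its orbit is determined by $u$, and the support of $e_i'$ consists of the values of the runs containing $i$.

\begin{prop}\label{mono}
Let $u$ be a substitution on $\sigma$, and let $\theta$ be a $\Sigma_{\beta+1}$ formula true of $\sigma^u$. There is a finite $B\subseteq A$ such that $\theta$ is true of $\sigma^v$ for every substitution $v$ satisfying $\ell(u(r))\cap B\subseteq\ell(v(r))$ for all runs $r$.
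\end{prop}

\begin{proof}
Let $e_1'<\dots<e_t'$ be the entries of $\sigma^u$. Take witnesses $\bar y$ and a $\Pi_\beta$ formula $\psi$, true of $\sigma^u,\bar y$, that make a disjunct of $\theta$ true. Split $\bar y$ into parts $\bar y_i$, for $i<t$, where $\bar y_i$ lies in $[e_i',e_{i+1}']$, except that $\bar y_1$ also includes the entries below $e_1'$ and $\bar y_{t-1}$ also includes those above $e_t'$. By Fact~\ref{bf}(1), there is a $\Sigma_{\beta+1}$ formula $\theta_i(z,z')$ saying in $L$ that
\[
(\exists\bar y')\ \ z,z',\bar y'\sim^\beta e_i',e_{i+1}',\bar y_i .
\]
Suppose a tuple is ordered like $\sigma^u$, and its consecutive pairs satisfy the formulas $\theta_i$. By Fact~\ref{bf}(2), this tuple, together with the witnesses for the $\theta_i$, is $\sim^\beta$-equivalent to $\sigma^u,\bar y$. So it satisfies $\theta$.

Apply Lemma~\ref{monoOrbit} to each orbit $u_iX_i$ and formula $\theta_i$, and let $B$ be the union of the resulting sets. For $v$ as in the statement, $v_i\circ u_i^{-1}$ is an $A_0$-map, increasing on $B$, that takes $u_iX_i$ to $v_iX_i$. Thus $\theta_i$ holds on $v_iX_i$, and $\theta$ holds of $\sigma^v$.
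\end{proof}

The next result is the key step. If a decoder is following the labels of a vertex, then after a substitution it must follow the vertices that replace it.

\begin{prop}\label{follow}
Suppose $\sigma\Vdash Y^n_j\subseteq\ell(c)$. Let $u$ be a substitution on $\sigma$, and let $V$ be the set of values of $u$ on the runs of $c$. Then
\[
\sigma^u\Vdash Y^n_j\subseteq A_0\cup\ell(V).
\]
\end{prop}

\begin{proof}
Since $A$ is countable, it is enough to show that $\sigma^u\Vdash a\notin Y^n_j$ for each $a\notin A_0\cup\ell(V)$. Suppose this fails for some $a$. By Fact~\ref{vaught}, the failure is expressed by a $\Sigma_{\beta+1}$ formula $\theta$ true of $\sigma^u$. Take $B$ from Proposition~\ref{mono}, enlarged to contain $a$.

By (G2), there is an $A_0$-map $h$ on $s(\sigma)\cup\{c\}$ such that for each $d$ in its domain and each $a'\in B\setminus A_0$,
\[
a'\in\ell(h(d))\iff a'\in\ell(u(r))\text{ for some run $r$ of $d$}.
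\]
Let $v$ give every run of $d$ the value $h(d)$. This is a substitution satisfying the hypothesis of Proposition~\ref{mono}; on $A_0$ the required inclusions are automatic. So $\sigma^v$ does not force $a\notin Y^n_j$.

On the other hand, $\sigma^v$ lies in $hX$, where $X$ is the orbit of $\sigma$. The relation $\sigma\Vdash Y^n_j\subseteq\ell(c)$ is definable in $\mathcal{N}$, so (G4) gives $\sigma^v\Vdash Y^n_j\subseteq\ell(h(c))$. Since $a\notin\ell(h(c))$, this is a contradiction.
\end{proof}

\subsection{Free extensions}

The entries of a condition cut $L$ into open intervals, which we call its \emph{gaps}. We write $\tau\supseteq\sigma$ if $\sigma$ is an initial segment of the tuple $\tau$.

\begin{defn}
Let $\tau\supseteq\sigma$, and let $F\supseteq s(\sigma)$ be a finite set of vertices. We say that $\tau$ is \emph{free over $(\sigma,F)$} if the following hold.
\begin{enumerate}
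\item[(i)] If an entry $z$ of $\tau$ lies in a gap of $\sigma$, then each vertex in $s(z)\cap F$ is in the support of an endpoint of that gap.
\item[(ii)] For each $c\notin F$, the entries of $\tau$ that have $c$ in their support all lie in one gap of $\sigma$.
\end{enumerate}
\end{defn}

Freeness is transitive: if $\tau$ is free over $(\sigma,F)$ and $\tau'$ is free over $(\tau,F\cup s(\tau))$, then $\tau'$ is free over $(\sigma,F)$. To see this, let $z$ be an entry of $\tau'$ not in $\tau$, lying in a gap $J$ of $\sigma$. Each vertex of $s(z)\cap(F\cup s(\tau))$ is in the support of an endpoint of $J$ or of an entry of $\tau$ in $J$. This gives (i), and also (ii) for vertices in $s(\tau)$. For the other vertices, (ii) follows from (ii) for $\tau'$ over $\tau$.

\begin{lem}\label{free}
Let $\tau\supseteq\sigma$, let $F\supseteq s(\sigma)$ be finite, and let $\theta$ be a $\Sigma_{\beta+1}$ formula true of $\tau$. Call a run in $\tau$ \emph{loose} if it contains no entry of $\sigma$. There is a substitution $u$ on $\tau$ such that
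\begin{enumerate}
\item the loose runs receive distinct new vertices outside $F$, and all other runs keep their vertices,
\item $\tau^u$ may be chosen to extend $\sigma$, and it is then free over $(\sigma,F)$,
\item $\tau^u$ satisfies $\theta$.
\end{enumerate}
For loose runs $r,r'$ that do not touch, we may also prescribe whether $u(r)$ and $u(r')$ are adjacent.
\end{lem}

\begin{proof}
Fix $A_0$ over which the orbit of $\tau$ is presented. Take $B$ from Proposition~\ref{mono} for $\theta$ and the identity substitution. We change the loose runs one at a time, keeping the entries of $\sigma$ fixed.

Let $e_1<\dots<e_t$ be the current tuple, and let $(c,[i,j])$ be the next loose run. Let $S$ be the union of the supports of $e_{i-1},\dots,e_{j+1}$, where we omit $e_{i-1}$ or $e_{j+1}$ if it does not exist. At least one of the two exists, since the run is loose. Choose a new vertex $c'\notin F$ that agrees with $c$ on $A_0\cup B$ and on edges to $S\setminus\{c\}$. The values already given to loose runs that do not touch this one are outside $S$, so we can also give $c'$ the prescribed edges to them.

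The map $h$ that takes $c$ to $c'$ and fixes $S\setminus\{c\}$ is an $A_0$-map. It fixes $s(e_{i-1})\cup s(e_{j+1})$ pointwise. By Lemma~\ref{pairs}, it fixes the orbit of $(e_{i-1},e_{j+1})$. Hence the image under $h$ of the orbit of $(e_{i-1},\dots,e_{j+1})$ contains a tuple that still has $e_{i-1}$ and $e_{j+1}$ as its outer entries. We replace $e_i,\dots,e_j$ by its other entries. This changes the value of the one run to $c'$ and moves no entry of $\sigma$.

At the end we have $\tau^u\supseteq\sigma$, and (3) holds by the choice of $B$. A run that is not loose and meets a gap of $\sigma$ contains an endpoint of that gap, which gives (i). A loose run lies in a single gap, which gives (ii).
\end{proof}

\begin{defn}
Two distinct vertices are \emph{linked} in $\sigma$ if both lie in the support of a single entry of $\sigma$. They are \emph{apart} in $\sigma$ if no bag of $\sigma$ contains both.
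\end{defn}

Vertices that are apart are not linked. The next lemma is immediate from (i) and (ii), since the supports of the endpoints of a gap lie in one bag.

\begin{lem}\label{protect}
Suppose $c,d\in F$ are apart in $\sigma$, and $\tau$ is free over $(\sigma,F)$. Then $c$ and $d$ are not linked in $\tau$, and no vertex outside $F$ is linked in $\tau$ with both of them.
\end{lem}

In \cite{KSV}, tuples in the Friedman--Stanley ordering are separated by points that mention the empty tuple. Our ordering need not have points with empty support, but the following is enough.

\begin{lem}\label{separate}
Let $F\supseteq s(\sigma)$ be finite. There is an extension of $\sigma$ in which any two vertices of $F$ that are not linked in $\sigma$ are apart.
\end{lem}

\begin{proof}
Let $e<e'$ be consecutive entries of $\sigma$ with $s(e')\not\subseteq s(e)$. We find $z\in(e,e')$ such that $s(z)\cap F\subseteq s(e)\cap s(e')$. Once such points are inserted, each bag meets $F$ in a subset of the support of a single entry of $\sigma$, as required.

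Call a pair $y<y'$ \emph{divided} if there is some $z\in(y,y')$ with
\[
s(z)\cap(s(y)\cup s(y'))\subseteq s(y)\cap s(y').
\]
By Lemma~\ref{support}, this property is definable without parameters. Let $X$ be the orbit of $(e,e')$, presented over $A_0$. Take an $A_0$-map $h$ that fixes $s(e)$ pointwise and sends $s(e')\setminus s(e)$ to new vertices. There is some $e''$ with $(e,e'')\in hX$. Since $s(e'')=h(s(e'))$, we have $e''\neq e'$. If $e''<e'$, then $e''$ witnesses that $(e,e')$ is divided. If $e'<e''$, then $e'$ witnesses that $(e,e'')$ is divided, and then $(e,e')$ is divided by (G4).

Take a witness $z$, and apply Lemma~\ref{free} to the extension $(e,e',z)$ of $(e,e')$. This replaces the vertices of $s(z)$ outside $s(e)\cup s(e')$ by vertices outside $F$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We will build an enumeration $f$ of $L$ such that $\Psi_n(L^f)\not\cong G$ for all $n$. Let
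\[
E^n_{ij}=\{K:\Psi_n(K)\models R(2i,2j)\}.
\]
This set and its complement are $\bP^0_\beta$. Suppose $\Psi_n(K)\cong G$. By (G1), there is a bijection $j\mapsto v_j$ from $\omega$ onto $C$ such that
\begin{equation}\label{correct}
Y^n_j(K)=\ell(v_j),\qquad K\in E^n_{ij}\iff R(v_i,v_j).
\end{equation}
Moreover, by (G3), for finite sets $A_0$ and $V$,
\begin{equation}\label{cover}
Y^n_j(K)\subseteq A_0\cup\ell(V)\ \Longrightarrow\ v_j\in V.
\end{equation}

\subsection{Generic enumerations}

Consider the sets $E^n_{ij}$, their complements, and the $\bP^0_{\beta+1}$ sets
\[
\{K:Y^n_j(K)\subseteq A_0\cup\ell(V)\},
\]
for finite $A_0$ and $V$. We include them in a countable family $\mathcal{Z}$ of $\bP^0_{\beta+1}$ sets with the following property. For each $Z\in\mathcal{Z}$, the complement of $Z$ is written as $\bigcup_kZ_k$, with each $Z_k\in\mathcal{Z}$. If $Z$ is clopen, so are the $Z_k$. Otherwise, each $Z_k$ is clopen or lies in a lower class $\bP^0_\xi$ than $Z$ does. In particular, every $Z_k$ is $\bP^0_\beta$.

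A condition \emph{settles} $Z$ if it forces $Z$ or forces some $Z_k$. An enumeration $f$ of $L$ is \emph{generic} if each $Z\in\mathcal{Z}$ is settled by an initial segment of $f$.

\begin{lem}\label{truth}
Let $Z\in\mathcal{Z}$.
\begin{enumerate}
\item If $f$ is generic, then $L^f\in Z$ iff some initial segment of $f$ forces $Z$.
\item For any $\sigma$ and finite $F\supseteq s(\sigma)$, some extension that is free over $(\sigma,F)$ settles $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for clopen sets. Suppose it holds for all $Z_k$. Then $L^f\notin Z$ iff some initial segment of $f$ forces some $Z_k$. Since $Z$ is settled, and no condition forces two disjoint sets, this holds iff no initial segment forces $Z$.

For (2), if $\sigma\Vdash Z$, we take $\sigma$ itself. Otherwise, some $\tau\supseteq\sigma$ forces some $Z_k$. By Fact~\ref{vaught}, this is a $\Pi_\beta$ property of $\tau$, so we may apply Lemma~\ref{free}.
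\end{proof}

\begin{defn}
A condition $\sigma$ \emph{defeats} $n$ if $\Psi_n(L^f)\not\cong G$ for all generic $f\supset\sigma$. It \emph{$n$-follows} the vertex $c$ if $\sigma\Vdash Y^n_j\subseteq\ell(c)$ for some $j$.
\end{defn}

Both properties pass to extensions.

\begin{lem}\label{fresh}
For any $n$, $\sigma$, and finite $F\supseteq s(\sigma)$, there is an extension, free over $(\sigma,F)$, that either defeats $n$ or $n$-follows a vertex outside $F$.
\end{lem}

\begin{proof}
We may suppose that $\sigma$ does not defeat $n$. Take a generic $f\supset\sigma$ with $\Psi_n(L^f)\cong G$, and take $c\notin F$. By \eqref{correct} and Lemma~\ref{truth}(1), some $\tau\supseteq\sigma$ forces $Y^n_j\subseteq\ell(c)$ for some $j$. All runs of $c$ in $\tau$ are loose. By Lemma~\ref{free} and Proposition~\ref{follow}, there is an extension, free over $(\sigma,F)$, that forces $Y^n_j\subseteq A_0\cup\ell(V)$, where $A_0$ and $V$ are finite and $V\cap F=\emptyset$.

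By Lemma~\ref{truth}(2) and transitivity of freeness, we can extend further, remaining free over $(\sigma,F)$, so as to settle $Y^n_j\subseteq\ell(d)$ for each $d\in V$. If one of these statements is forced, we are done. Otherwise, all of them fail for every generic enumeration extending our condition. By \eqref{correct} and \eqref{cover}, the condition then defeats $n$.
\end{proof}

\begin{lem}\label{flip}
Suppose $\tau\supseteq\sigma$, and $\tau$ $n$-follows distinct vertices $c,d\notin s(\sigma)$ that are not linked in $\tau$. Then for any finite $F\supseteq s(\sigma)$, some extension that is free over $(\sigma,F)$ defeats $n$.
\end{lem}

\begin{proof}
Say $\tau$ forces $Y^n_i\subseteq\ell(c)$ and $Y^n_j\subseteq\ell(d)$. By Lemma~\ref{separate}, we may extend $\tau$ so that $c,d$ are apart. By Lemmas~\ref{truth}(2) and~\ref{protect}, we may extend again to settle $E^n_{ij}$, with $c,d$ still not linked. Using Lemma~\ref{separate} once more, we may suppose that $c,d$ are apart in $\tau$, and that $\tau$ forces $E^n_{ij}$ or forces its complement. Whichever it forces, this is a $\Pi_\beta$ property $\theta$ of $\tau$.

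All runs of $c$ and $d$ are loose over $\sigma$, and no run of $c$ touches a run of $d$. Apply Lemma~\ref{free} with this $\theta$, and let $V$ and $W$ be the sets of values given to the runs of $c$ and $d$, respectively. If $\tau$ forces $E^n_{ij}$, we prescribe that there be no edges between $V$ and $W$. Otherwise, we prescribe that all of these edges be present.

By Proposition~\ref{follow}, $\tau^u$ forces $Y^n_i\subseteq A_0\cup\ell(V)$ and $Y^n_j\subseteq A_0\cup\ell(W)$. Suppose $f\supset\tau^u$ is generic and $\Psi_n(L^f)\cong G$. By \eqref{cover}, $v_i\in V$ and $v_j\in W$. Since $\tau^u$ satisfies $\theta$, our choice of edges contradicts \eqref{correct}. So $\tau^u$ defeats $n$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{main}]
We build $f$ by finite extensions, starting from any condition. At each moment, we have a condition $\sigma$ and a finite set of \emph{active} indices. Each active $n$ has a condition $\sigma_n\subseteq\sigma$ and distinct vertices $c_n,d_n\notin s(\sigma_n)$ such that
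\begin{enumerate}
\item[(a)] whenever $\tau\supseteq\sigma_n$ $n$-follows two distinct vertices outside $s(\sigma_n)$, they are linked in $\tau$,
\item[(b)] $\sigma$ $n$-follows $c_n$,
\item[(c)] $c_n$ and $d_n$ are not linked in $\sigma$.
\end{enumerate}
The condition $\sigma_n$ and the vertex $d_n$ never change, but $c_n$ does. Our aim is to keep $d_n$ out of $\Psi_n(L^f)$.

At stage $k$, let $e$ be the $k$th point of $L$. To \emph{prepare} is to extend $\sigma$, by Lemma~\ref{separate}, so that $c_n$ and $d_n$ are apart for all active $n$, and then to put
\[
F=s(\sigma)\cup s(e)\cup\{c_n,d_n:n\text{ is active}\}.
\]
By Lemma~\ref{protect}, after we prepare, any extension that is free over $(\sigma,F)$ preserves (c) for all active $n$. Stage $k$ has three steps.

\bigskip
\noindent\textbf{Step 1}: We prepare, and pass to a free extension that settles the $k$th set in $\mathcal{Z}$.

\bigskip
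\noindent\textbf{Step 2}: We prepare, and let $\sigma_k$ be the resulting condition. If (a) fails for $k$, then Lemma~\ref{flip} gives a free extension that defeats $k$, and we take it. If (a) holds, we take the free extension given by Lemma~\ref{fresh}. Either this defeats $k$, or it $k$-follows some $c_k\notin F$. In the latter case, we choose $d_k\neq c_k$ outside the support of the current condition, and we declare $k$ active. Then (a)--(c) hold for $k$.

\bigskip
\noindent\textbf{Step 3}: For each active $n$ in turn, we prepare and take the free extension given by Lemma~\ref{fresh}. If it defeats $n$, then $n$ ceases to be active. Otherwise, it $n$-follows some $c\notin F$, as well as $c_n$. These vertices are distinct and lie outside $s(\sigma_n)$, so they are linked, by (a). By Lemma~\ref{protect}, $c$ is not linked with $d_n$. We replace $c_n$ by $c$, and (a)--(c) still hold.

After this, $c_n\notin s(e)$ for every active $n$. We append $e$ to $\sigma$, if it is not already an entry. This creates no link involving any $c_n$, so (c) is preserved.

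\bigskip
The union of the conditions is a generic enumeration $f$ of $L$. Let $K=L^f$, a copy of $\Phi(G)$, and suppose that $\Psi_n(K)\cong G$. Then no initial segment of $f$ defeats $n$, so $n$ is active from stage $n$ on. By \eqref{correct}, $Y^n_j(K)=\ell(d_n)$ for some $j$. By Lemma~\ref{truth}(1), at the end of some stage after $n$, the condition $\sigma$ $n$-follows $d_n$. It also $n$-follows the current $c_n$, by (b). By (a), these two vertices are linked in $\sigma$, contradicting (c).
\end{proof}

Our copy $K$ is not computable, whereas \cite{HTM} gives computable examples for the tree of tuples. Also, while Corollary~\ref{cor}(2) rules out any number of jumps fixed in advance, it does not cover the ordinals computable from $K$ itself. If $\Phi$ is a Turing computable embedding and $K\cong\Phi(G)$, then the copies of $G$ form a non-empty $\Sigma^1_1(K)$ class, so the hyperjump of $K$ computes one of them. We do not know whether hyperarithmetic reductions can suffice.

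\begin{question}
Let $\Phi$ be a Turing computable embedding of graphs in linear orderings. Must there be a graph $G$ and a copy $K$ of $\Phi(G)$ such that no copy of $G$ is hyperarithmetic in $K$?
\end{question}

\end{document}
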